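\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\done}{\hfill$\square$\par\medskip}
\newcommand{\lead}[1]{\par\medskip\noindent\textbf{#1:}}

\begin{document}
\title{An elementary construction of the vortices on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that vortices on the cylinder are classified by
their zeros. Existence follows from the monotone convergence theorem
and one $L^1$-estimate, uniqueness from the triangle inequality.
\end{abstract}
\tableofcontents

\section{Introduction}

A vortex on a Riemann surface $\Sigma$ consists of a unitary connection
on a Hermitian line bundle, written locally as $d-iA$, and a section $v$
such that
\begin{equation}\label{vortex}
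\bar\partial_A v=0,\qquad *dA=\tfrac12\big(1-|v|^2\big).
\end{equation}
These gauge invariant equations describe minimizers of the energy
$$YMH(A,v)=\int_\Sigma\Big(|dA|^2+|\nabla_Av|^2+\tfrac14(1-|v|^2)^2\Big)$$
for a given vortex number $N=\frac1{2\pi}\int_\Sigma dA\geq0$.

On the plane, Taubes showed that $N$ arbitrary points are the zeros of
exactly one $N$-vortex up to gauge, see \cite{taubes,jaffe-taubes}.
By work of Bradlow and Garc\'{\i}a-Prada \cite{bradlow,garcia-prada} the
same holds on closed surfaces of area greater than $4\pi N$. For the
cylinder $\cZ=\mathbb R\times S^1$ the moduli space is described without
proof in \cite[Section 4d]{taubes-tori}. Its identification with the
symmetric product is the main theorem of Frauenfelder's paper
\cite{frauenfelder}, and we prove it in the following form.

\medskip\noindent\textbf{Theorem A}
\emph{For every $N\geq0$, taking the zeros of $v$ with multiplicities
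defines a homeomorphism from the space of gauge equivalence classes of
$N$-vortices on $\cZ$ onto $S^N\cZ$.}
\medskip

The difficulty is existence. Frauenfelder deforms the equations to a
finite dimensional Morse problem and uses compactness, abstract
perturbations and gluing. He points out that the planar methods apply as
well, and the shortest proofs we know are of that kind. They solve a
scalar equation for $\log|v|^2$ in one of two ways. The first is to
minimize a functional on a Sobolev space, which requires a coercivity
estimate; see \cite{taubes} and the simplified version in the appendices
of \cite{wang}. The second is a monotone iteration in the manner of
Kazdan and Warner \cite{kazdan-warner}, see \cite{wang-yang,yang}. There
the iterates are kept from diverging by a barrier, which has to be
constructed, or, as in the work of Spruck and Yang on Chern--Simons
vortices \cite{spruck-yang}, by energy estimates on an exhaustion by
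bounded domains.

Our observation is that the iteration needs none of this. Let $G$ be the
Green's function of $1-\Delta$, which is a positive probability density.
For a vortex with zeros $z_j$ the function $u=-\log|v|^2$ satisfies
$$u=4\pi\sum_{j=1}^N G(\cdot-z_j)+G*\big(u-1+e^{-u}\big).$$
Iterating the right hand side from $u=0$ gives an increasing sequence.
Integrating first against $1$ and then against $1-e^{-u}$ bounds this
sequence in $L^1$, so it converges. Thus the scalar problem is solved
with Fubini's theorem and monotone convergence, without a functional, a
Sobolev inequality, a barrier, an exhaustion, a maximum principle or a
subsequence. Derivatives are estimated only afterwards, by the interior
estimate for the Laplacian, to see that the vortex is smooth, converges
at the ends and varies continuously.

Several ingredients are known. The passage between vortices and the
scalar equation is due to Taubes \cite{taubes}; we include the proofs.
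The iteration is the usual monotone scheme in integral form, and integral
forms of the vortex equation occur in the physics literature, for example
in \cite{ohashi}. Our uniqueness estimate is a variant of the
$L^1$-contraction principle of Brezis--Strauss and
B\'enilan--Brezis--Crandall \cite{brezis-strauss,bbc}; see \cite{vazquez}
for measure data in the plane. Closest to our existence proof is an
argument of Hua, Huang and Wang for the Chern--Simons equation on
$\mathbb Z^n$ \cite{hua-huang-wang}. They also start from a bound on the
total flux, and turn it into a uniform bound by a discrete isoperimetric
argument on an exhaustion. The step which we believe to be new is
Lemma~\ref{bound}, where the flux bound is turned into an $L^1$-bound by
the positivity and symmetry of $G$ alone.

Section~\ref{proof} contains the complete proof of Theorem A.
Section~\ref{further} records what the method gives on other surfaces,
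and a Lipschitz estimate. The Appendix, which is not needed for
Theorem A, shows that the vortices in the sense of \cite{frauenfelder}
are exactly the solutions of finite energy.

\section{Proof of Theorem A}\label{proof}

\subsection{The equations in temporal gauge}

Let $S^1=\mathbb R/\mathbb Z$ and identify $\cZ$ with
$\mathbb C/i\mathbb Z$ by $z=s+it$. Integration in $s$ produces a gauge
in which $A=a\,dt$. Then (\ref{vortex}) becomes the system
\begin{equation}\label{flow}
\partial_sv+i\partial_tv+av=0,\qquad
\partial_sa=\tfrac12\big(1-|v|^2\big)
\end{equation}
for $(v,a)\in C^\infty(\cZ,\mathbb C\times\mathbb R)$. With $\eta=-ia$
this is the gradient equation of \cite{frauenfelder}. The remaining gauge
group $\mathcal H=C^\infty(S^1,S^1)$ acts by
$$h_*(v,a)=(hv,\;a-ih^{-1}\partial_th).$$
The stationary solutions are the pairs $(h,-ih^{-1}\partial_th)$ with
$h\in\mathcal H$. An \emph{$N$-vortex} is a solution of (\ref{flow})
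which converges in $C^\infty(S^1)$, as $s\to\pm\infty$, to stationary
solutions $(v_\pm,a_\pm)$ with $\deg v_+-\deg v_-=N$. Since
$\int_0^1a_\pm\,dt=2\pi\deg v_\pm$, the second equation gives
\begin{equation}\label{flux}
\lim_{R\to\infty}\int_{[-R,R]\times S^1}\big(1-|v|^2\big)=4\pi N.
\end{equation}
We give the set of $N$-vortices the $C^\infty_{loc}$-topology and write
$\mathfrak V^N$ for its quotient by $\mathcal H$.

\subsection{The integral equation}\label{integral}

Integrals without a domain are taken over $\cZ$, and $*$ now denotes
convolution on the group $\cZ$. Put
\begin{equation}\label{green}
G(z)=\sum_{k\in\mathbb Z}\int_0^\infty
e^{-\tau}\,\frac{e^{-|z+ik|^2/4\tau}}{4\pi\tau}\,d\tau .
\end{equation}
This function is even, has a positive lower bound on every compact set,
and satisfies $\int G=1$. By Fubini's theorem, nonnegative functions
$p,q$ therefore satisfy
\begin{equation}\label{fubini}
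\int G*p=\int p,\qquad \int q\,(G*p)=\int p\,(G*q).
\end{equation}
The function
$$\varphi(x)=x-1+e^{-x}$$
is nonnegative on $\mathbb R$. On $[0,\infty)$ it is increasing and
$\varphi(x)\leq x$. For $D=[z_1,\ldots,z_N]\in S^N\cZ$ set
$$g_D=4\pi\sum_{j=1}^NG(\cdot-z_j),\qquad T_Du=g_D+G*\varphi(u).$$
Then $T_D$ is an order preserving map of the cone $L^1_+$ of nonnegative
integrable functions to itself. We abbreviate $M=\int g_D=4\pi N$.

\begin{lemma}\label{bound}
There is a constant $C_N$, depending only on $N$, such that every
$u\in L^1_+$ with $u\leq T_Du$ satisfies $\int u\leq C_N$.
\end{lemma}
\textbf{Proof:} Put $\rho=e^{-u}$, so that $\varphi(u)=u-(1-\rho)$.
Integrating $u\leq T_Du$ and cancelling $\int u$ gives
\begin{equation}\label{mass}
\int(1-\rho)\leq M.
\end{equation}
Fix a compact set $B\subset\cZ$ of area $M+1$ and let $c=\inf_BG>0$. By
(\ref{mass}) the integral of $\rho$ over each of the sets $z-B$ is at
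least $1$. Hence $G*\rho\geq c$, that is, $G*(1-\rho)\leq1-c$. Now
multiply $u\leq g_D+G*u$ by $1-\rho\in[0,1]$ and use (\ref{fubini}):
$$\int(1-\rho)u\;\leq\;M+\int u\,\big(G*(1-\rho)\big)\;\leq\;
M+(1-c)\int u.$$
From $u\leq e^u-1$ we get $\rho u\leq1-\rho$, so $\int\rho u\leq M$.
Adding the two inequalities yields $\int u\leq2M/c$. \done

\begin{thm}\label{fixed}
For every $D\in S^N\cZ$ the map $T_D$ has exactly one fixed point $u_D$
in $L^1_+$. Moreover $\|u_D\|_1\leq C_N$ and
\begin{equation}\label{stable}
\|e^{-u_D}-e^{-u_{D'}}\|_1\leq\|g_D-g_{D'}\|_1 .
\end{equation}
\end{thm}
\textbf{Proof:} Let $u_0=0$ and $u_{n+1}=T_Du_n$. Since $u_0\leq u_1$,
induction gives $u_n\leq u_{n+1}=T_Du_n$, so $\int u_n\leq C_N$ by the
lemma. By monotone convergence the limit of the $u_n$ is a fixed point
with integral at most $C_N$.

Now let $u,u'\in L^1_+$ be any fixed points of $T_D$ and $T_{D'}$. For
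$x,y\geq0$ we have $|\varphi(x)-\varphi(y)|=|x-y|-|e^{-x}-e^{-y}|$.
Therefore
\begin{align*}
\|u-u'\|_1&\leq\|g_D-g_{D'}\|_1+\|\varphi(u)-\varphi(u')\|_1\\
&=\|g_D-g_{D'}\|_1+\|u-u'\|_1-\|e^{-u}-e^{-u'}\|_1 .
\end{align*}
This is (\ref{stable}), and for $D=D'$ it gives uniqueness. \done

\subsection{The map of Jaffe and Taubes}

It remains to translate Theorem~\ref{fixed} into a statement about
vortices. The multiplicity of an isolated zero of $v$ is the winding
number of $v$ around it.

\begin{prop}\label{to}
An $N$-vortex $(v,a)$ has finitely many zeros. Their multiplicities are
positive and add up to $N$, so they define a point $D\in S^N\cZ$. We
have $|v|^2=e^{-u_D}$, and $D$ determines $(v,a)$ up to gauge.
\end{prop}

\begin{prop}\label{from}
For every $D\in S^N\cZ$ there is an $N$-vortex $(v_D,a_D)$ with zeros
$D$, and it can be chosen to depend continuously on $D$.
\end{prop}
\textbf{Proof of Theorem A:} The map $\mathfrak V^N\to S^N\cZ$ is well
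defined and injective by Proposition~\ref{to}. By Proposition~\ref{from}
it is surjective with continuous inverse. Finally, let $N$-vortices
$(v_n,a_n)$ converge to an $N$-vortex $(v,a)$, and choose small disjoint
discs around the zeros of $v$. For large $n$, the maps $v_n$ and $v$ have
the same winding number on the boundary of each disc, hence the same
number of zeros inside. This accounts for all $N$ zeros of $v_n$, so the
map is continuous. \done

The proofs of the propositions use two standard facts about the
Laplacian.

\begin{description}
\item[(F)] \emph{$(1-\Delta)G=\delta_0$, and $1-\Delta$ is injective on
$L^1(\cZ)+L^\infty(\cZ)$.} Indeed, $G$ is the periodization of the
function on the plane with Fourier transform $(1+|\xi|^2)^{-1}$.
Functions in $L^1+L^\infty$ lift to tempered distributions on the plane,
on whose Fourier transforms $1-\Delta$ acts as multiplication by
$1+|\xi|^2$.

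\item[(E)] \emph{Let $U\subset\cZ$ be open, $K\subset U$ compact and
$m\geq0$. If $f\in L^1(U)$ and $\Delta f\in C^m(U)$, then
$f\in C^{m+1}(U)$ and
$$\|f\|_{C^{m+1}(K)}\leq C(m,K,U)\big(\|\Delta f\|_{C^m(U)}
+\|f\|_{L^1(U)}\big).$$
For $m=0$ one may replace $C^0(U)$ by $L^\infty(U)$.} Indeed, on a small
disc $f$ is a harmonic function plus the Newton potential of a cutoff of
$\Delta f$, and the Newton kernel has locally integrable gradient.
\end{description}

\lead{Proof of Proposition~\ref{to}} There are three steps.

\lead{Step 1} \emph{Let $(v,a)$ solve (\ref{flow}), with $|v|\to1$
uniformly at both ends. Then $v$ has finitely many zeros, all of positive
multiplicity. If $D=[z_1,\ldots,z_d]$ lists them with multiplicity, then
$u=-\log|v|^2$ satisfies $u=T_Du\geq0$.}

\medskip
On a disc choose a smooth complex function $\beta$ with
$(\partial_s+i\partial_t)\beta=a$. By (\ref{flow}),
\begin{equation}\label{local}
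e^\beta v\ \text{ is holomorphic},\qquad
\Delta\,\mathrm{Re}\,\beta=\partial_sa=\tfrac12\big(1-|v|^2\big).
\end{equation}
As $\cZ$ is connected and $v\not\equiv0$, the zeros are isolated and of
positive multiplicity. They lie in a compact set, so their number is
finite. Writing $u=2\,\mathrm{Re}\,\beta-\log|e^\beta v|^2$ we obtain, in
the sense of distributions,
\begin{equation}\label{scalar}
\Delta u=1-e^{-u}-4\pi\sum_j\delta_{z_j},
\end{equation}
or equivalently $(1-\Delta)u=4\pi\sum_j\delta_{z_j}+\varphi(u)$. Both $u$
and $\varphi(u)$ are bounded apart from logarithmic singularities at the
$z_j$, so (F) gives $u=T_Du$. This is nonnegative because $\varphi\geq0$
on all of $\mathbb R$.

\lead{Step 2} \emph{For an $N$-vortex, $d=N$ and $u=u_D$.}

\medskip
By Step 1 and (\ref{flux}), the function $1-e^{-u}$ is nonnegative with
integral $4\pi N$. Outside a compact set $u\leq1$, and there
$u\leq2(1-e^{-u})$. Thus $u\in L^1_+$. Integrating $u=T_Du$ gives
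$4\pi d=\int(1-e^{-u})=4\pi N$, and $u=u_D$ by Theorem~\ref{fixed}.

\lead{Step 3} \emph{Two solutions $(v,a)$, $(v',a')$ of (\ref{flow}) with
$|v|=|v'|\not\equiv0$ are gauge equivalent.}

\medskip
The holomorphic functions in (\ref{local}) which belong to $v$ and $v'$
vanish to the same orders. So $h=v'/v$ extends to a smooth map
$\cZ\to S^1$. Write locally $h=e^{i\theta}$. Comparing the first
equations of (\ref{flow}) for the two solutions gives
$i\partial_s\theta-\partial_t\theta+a'-a=0$. The imaginary part says that
$h\in\mathcal H$, and the real part that $(v',a')=h_*(v,a)$. \done

\lead{Proof of Proposition~\ref{from}} Let $D=[z_1,\ldots,z_N]$ and
$u=u_D$. By (F), $u$ satisfies (\ref{scalar}).

\lead{Step 1} \emph{Construction of a solution with zeros $D$.}

\medskip
The holomorphic function $P(z)=\prod_j\big(1-e^{2\pi(z-z_j)}\big)$ on
$\cZ$ has zeros $D$. Hence $f=\frac12u+\log|P|\in L^1_{loc}$ satisfies
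\begin{equation}\label{regular}
2\Delta f=1-e^{-u}=1-|P|^2e^{-2f}.
\end{equation}
The right hand side takes values in $[0,1]$. So $f$ is $C^1$ by (E), and
smooth by repeated use of (E). Define
\begin{equation}\label{formula}
\theta(s,t)=\int_0^s\partial_tf(\sigma,t)\,d\sigma,\qquad
v_D=Pe^{-f+i\theta},\qquad a_D=\partial_sf+\partial_t\theta .
\end{equation}
Then $(\partial_s+i\partial_t)(f-i\theta)=a_D$ and
$\partial_sa_D=\Delta f=\frac12(1-|v_D|^2)$. Thus $(v_D,a_D)$ solves
(\ref{flow}), and its zeros are $D$.

\lead{Step 2} \emph{This solution is an $N$-vortex.}

\medskip
Let $U=(-1,2)\times S^1$. For integers $k$ with $|k|$ large, $u$ is
smooth and nonnegative on $U+k$, with $\Delta u=1-e^{-u}\geq0$. We claim
that for all compact $K\subset U$ and all $m$,
\begin{equation}\label{ends}
\|u\|_{C^m(K+k)}\leq C\,\|u\|_{L^1(U+k)}
\end{equation}
with $C$ independent of $k$. For $m=0$ this is the mean value inequality.
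If it holds for $m$, then its left hand side is bounded in $k$, so the
chain rule gives $\|1-e^{-u}\|_{C^m(K+k)}\leq C'\|u\|_{C^m(K+k)}$ for
every $K$. Now (E) gives the claim for $m+1$.

Call a function \emph{small} on an end of $\cZ$ if, for every $m$, its
$C^m$-norms on the bands $[k,k+1]\times S^1$ of that end are summable.
Since $u\in L^1$, it is small on both ends by (\ref{ends}). Moreover
$P-1$ is small on the negative end, and $P/(\kappa e^{2\pi Nz})-1$ is
small on the positive end, where $\kappa=\prod_j(-e^{-2\pi z_j})$. Hence
$f$ is small on the negative end and $f-2\pi Ns-\log|\kappa|$ is small on
the positive end. In particular $\partial_tf$ is small on both, so
$\theta(s,\cdot)$ has limits $\theta_\pm$ in $C^\infty(S^1,\mathbb R)$.
By (\ref{formula}), the limits of $(v_D,a_D)$ at $-\infty$ and $+\infty$
are
$$\big(e^{i\theta_-},\;\partial_t\theta_-\big)\qquad\text{and}\qquad
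\Big(\frac{\kappa}{|\kappa|}\,e^{2\pi iNt+i\theta_+},\;
2\pi N+\partial_t\theta_+\Big).$$
These are stationary solutions of degrees $0$ and $N$.

\lead{Step 3} \emph{It depends continuously on $D$.}

\medskip
Let $D_n\to D$, with corresponding functions $P_n$ and $f_n$. Then
$P_n\to P$ in $C^\infty_{loc}$, and $f_n$ is bounded in $L^1_{loc}$
because $\|u_{D_n}\|_1\leq C_N$. By (\ref{regular}) and (E), as in
Step 1, $f_n$ is bounded in every $C^m_{loc}$. Translation is continuous
in $L^1$, so $g_{D_n}\to g_D$, and (\ref{stable}) shows that
$|P_n|^2e^{-2f_n}-|P|^2e^{-2f}\to0$ in $L^1$. Thus $f$ is the only
possible limit of a subsequence of $f_n$, and $f_n\to f$ in
$C^\infty_{loc}$ by the Arzel\`a--Ascoli theorem. By (\ref{formula}) the
vortices converge as well. \done

\section{Further directions}\label{further}

\subsection{The plane and closed surfaces}

The proofs in Section~\ref{integral} apply to any symmetric kernel
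$G(x,y)\geq0$ with $\int G(x,y)\,dy=1$ which satisfies the following
condition, a relative of Doeblin's condition for Markov chains: there are
$c,\varepsilon>0$ such that
$$\mathrm{area}\{y:G(x,y)\geq c\}\geq4\pi N+\varepsilon
\qquad\text{for all }x.$$
The bound in Lemma~\ref{bound} then reads $\int u\leq8\pi N/(c\varepsilon)$.

The Green's function of $1-\Delta$ on the plane satisfies the condition
for every $N$. On a closed connected surface $\Sigma$ the Green's
function has a positive lower bound, so the condition holds precisely
when $\mathrm{area}(\Sigma)>4\pi N$, which is Bradlow's inequality. The
same lines therefore solve equation (\ref{scalar}) in the settings of
\cite{taubes} and of \cite{bradlow,garcia-prada}.

\subsection{Dependence on the zeros}

The derivative of the planar Gaussian $e^{-|z|^2/4\tau}/4\pi\tau$ along a
unit vector has $L^1$-norm $(\pi\tau)^{-1/2}$, and
$\int_0^\infty e^{-\tau}(\pi\tau)^{-1/2}d\tau=1$. So (\ref{green}) gives
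$\|G(\cdot-z)-G(\cdot-z')\|_1\leq\mathrm{dist}(z,z')$. By (\ref{stable}),
two $N$-vortices with zeros $z_j$ and $z_j'$ satisfy
$$\int\big|\,|v|^2-|v'|^2\big|\;\leq\;
4\pi\sum_{j=1}^N\mathrm{dist}(z_j,z_j').$$
The constant depends neither on $N$ nor on whether zeros collide.

\appendix

\section{Solutions of finite energy}

We defined vortices by their convergence at the ends, following
\cite{frauenfelder}. The other customary boundary conditions lead to the
same moduli space.

\begin{prop}
For a smooth solution $(v,a)$ of (\ref{flow}) the following are
equivalent.
\begin{description}
\item[(i)] It is an $N$-vortex for some $N\geq0$.
\item[(ii)] Its energy $YMH$ is finite.
\item[(iii)] $1-|v|^2\in L^2(\cZ)$.
\item[(iv)] $|v|\to1$ uniformly at both ends.
\end{description}
\end{prop}
\textbf{Proof:} (i)$\Rightarrow$(ii). Away from the zeros, (\ref{flow})
shows that the energy density equals
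$\frac12e^{-u}|\nabla u|^2+\frac12(1-e^{-u})^2$, where $u=u_D$. This is
integrable on the ends by (\ref{ends}).

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(iv). Where $|v|>1$ we have
$\Delta\log|v|^2=|v|^2-1>0$ by (\ref{local}). Hence $\max(|v|^2-1,0)$ is
subharmonic on $\cZ$. It lies in $L^2$, so it tends to zero at the ends
by the mean value inequality, and it vanishes by the maximum principle.
Thus $|v|\leq1$. On any disc of radius $1/4$, let $f$ be the Newton
potential of the restriction of $\frac12(1-|v|^2)$ to that disc. Its
$C^1$-norm there is bounded by a universal constant. By (\ref{local}),
$f-\mathrm{Re}\,\beta$ is harmonic, so $e^f|v|$ is the modulus of a
holomorphic function, again universally bounded. Cauchy's estimate now
shows that $|v|$ is uniformly Lipschitz on $\cZ$. A uniformly continuous
function in $L^2$ tends to zero at the ends, which gives (iv).

(iv)$\Rightarrow$(i). By Step 1 of the proof of Proposition~\ref{to},
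$u=-\log|v|^2$ satisfies $u=T_Du\geq0$. For large $|s|$ the mean
$\bar u(s)=\int_0^1u(s,t)\,dt$ satisfies
$$\bar u''=\int_0^1(1-e^{-u})\,dt\geq\tfrac12\bar u\geq0.$$
A convex function which tends to zero on an end has integrable second
derivative there. Hence $u\in L^1_+$, and $u=u_D$ by
Theorem~\ref{fixed}. By Step 3 of the proof of Proposition~\ref{to},
$(v,a)$ is gauge equivalent to $(v_D,a_D)$. \done

\end{document}
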